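# Arrays of Poles of Tronquée Solutions of the Third and Fourth Painlevé Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia located, up to $o(1)$, the first array of poles bordering the sector of analyticity for four families of tronquée solutions of the third and fourth Painlevé equations, and left a fifth family open. For all five families and all values of the parameters, we locate every large pole in a sector of positive opening beyond that border. The $n$-th pole of the $k$-th array is described to all orders in $1/n$, uniformly for $k\le\epsilon n$. We also determine exactly when the number of arrays is finite. The proofs rest on an exact connection formula across an array.

*Key words:* Painlevé equations; tronquée solutions; arrays of poles; sectorial normal form; connection formula

*Mathematics Subject Classification:* 34M55; 34M30; 34M40

## 1 Introduction

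Tronquée solutions of Painlevé equations, discovered by Boutroux [3], are asymptotic to a power series in a sector at infinity. In a suitable variable $w$ this sector is a half plane, and poles appear near its boundary. We study these poles for

$$\mathrm P_{\rm III}^{(i)}:\quad y''=\frac{y'^2}{y}-\frac{y'}{x}+\frac{\alpha y^2+\beta}{x}+y^3-\frac1y,\tag{1.1}$$

$$\mathrm P_{\rm III}^{(ii)}:\quad y''=\frac{y'^2}{y}-\frac{y'}{x}+\frac{y^2+\beta}{x}-\frac1y,\tag{1.2}$$

$$\mathrm P_{\rm IV}:\quad y''=\frac{y'^2}{2y}+\frac32y^3+4xy^2+2(x^2-\alpha)y+\frac\beta y,\tag{1.3}$$

where $\alpha,\beta\in\mathbb C$.

Lin, Dai and Tibboel [10] studied the existence and uniqueness of their tronquée solutions; for $\mathrm P_{\rm IV}$ see also Steinmetz [13]. The closest work to ours is that of Xia [14], based on the theory of O. and R. Costin [4]. It approximates a solution by a function $F_0(\xi)$ of $\xi=Cw^{-\beta_1}e^{-w}$, for bounded $\xi$. The poles of $F_0$ give the first array up to $o(1)$ [14, Theorem 2.4]. For the solutions $y\sim A/x$ of $\mathrm P_{\rm IV}$ one has $F_0(\xi)=\xi$, and their poles were left as an open problem [14, Section 3.3.3]. For (1.2), the first array had been found by Kitaev and Vartanian [9].

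Along fixed directions inside the pole sectors, isomonodromy methods give elliptic asymptotics; see Shimomura [11], which includes an account of Kapaev's results on $\mathrm P_{\rm IV}$. The elliptic curve degenerates at the boundary considered here. For $\mathrm P_{\rm I}$, arrays beyond the first are discussed in [4, 5], and Costin, Costin and Huang [6] cross the pole sector using asymptotically conserved quantities. Formal Fourier expansions of tau functions, with Barnes function coefficients [2, 8, 12], suggest the factorial structure that we prove below. We do not use those expansions.

We prove that, in a sector of positive opening beyond the boundary, the large poles are exactly the points

$$w_{n,k}=2n\pi i-(\gamma+k)\ln(2n\pi i)+\ln B_k+O\!\left(\frac{(k+1)^2\ln n}{n}\right),\qquad 0\le k\le\epsilon n,\tag{1.4}$$

that lie in that sector, where $\gamma$ and $B_k$ are explicit. We also give an equation that determines $w_{n,k}$ up to $O(n^{-N})$, for any $N$, uniformly in this whole range. The formulas of [14] are the case $k=0$.

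A simple example shows why bounded $\xi$ does not suffice. For $\alpha=1$, $\beta=0$, equation (1.3) has the solution

$$y=\frac{Ce^{-x^2}}{1-C\int_x^\infty e^{-t^2}dt}.$$

With $w=x^2$ and $\xi=Cw^{1/2}e^{-w}$ we have $xy\approx\xi/(1-\xi/(2w))$. The poles therefore lie where $\xi\approx2w$.

We transform each of (1.1)–(1.3) into a two-dimensional system

$$\dot z=X(1/w,z),\qquad \operatorname{div}_zX(\varepsilon,z)=-\varepsilon,\tag{1.5}$$

where the dot is $d/dw$. As $w$ moves to the left, a tronquée solution follows a cycle of separatrices of $X_0=X(0,\cdot)$. Near each saddle of the cycle we use Bittmann's normalization theorem [1], stated in the Appendix. Unlike Yoshida's earlier normalization [15], it holds in a neighbourhood of the saddle that does not shrink as $w\to\infty$.

Following a solution from saddle to saddle is the idea of the classical separatrix map [16], and our invariant $\nu$ is an exact version of the adiabatic invariant of [6]. The new point is that this map can be computed exactly. No error accumulates, even over a number of steps proportional to $|w|$.

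## 2 Tronquée solutions of (1.5)

### 2.1 Normal forms and tronquée solutions

The phase space $\mathcal M$ is $\mathbb C^2$ or $(\mathbb C/2\pi i\mathbb Z)\times\mathbb C$. The field $X$ is polynomial in $\varepsilon$ and holomorphic in $z$. In the first case put $Y(z)=z_1$. In the second, write $z=(\phi,p)$ and put $Y(z)=e^\phi$; the words *rational* and *meromorphic* then refer to $(e^\phi,p)$. A *pole* of a solution means a pole of $Y(z(w))$. Logarithms take principal values, except that $\ln w$ is continued from the upper half plane.

We make three assumptions, verified for (1.1)–(1.3) in Section 4.5.

**(H1)** Every local solution continues meromorphically to the universal cover of $\mathbb C\setminus\{0\}$.

**(H2)** There is a periodic sequence $(s_j,e_j,f_j,Z_j)_{j\ge0}$ with the following properties. The point $s_j$ is a zero of $X_0$, and $e_j,f_j$ are eigenvectors of $DX_0(s_j)$ with eigenvalues $-1,1$. The map $Z_j$ is rational, $Z_j(e^{-w})$ solves $\dot z=X_0(z)$, and for a constant $\kappa\ne0$,

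$$Z_j(\xi)=s_j+\xi e_j+O(\xi^2)\quad(\xi\to0),\qquad Z_j(\xi)=s_{j+1}+\frac{\kappa}{\xi}f_{j+1}+O(\xi^{-2})\quad(\xi\to\infty).$$

In the coordinates $z=s_j+Ue_j+Vf_j$, the field $X_0$ is $\dot U=-H_V$, $\dot V=H_U$, where $H=UV+\cdots$ does not depend on $j$. Let

$$\Pi(E)=\frac1{2\pi i}\oint\frac{dU}{H_V}=1-\ell E+O(E^2)\tag{2.1}$$

be the period over the cycle of $\{H=E\}$ on which $|U|$ is a small constant and $V\approx E/U$. We require $\ell\ne0$.

**(H3)** There are a polynomial $G$ and a constant $c_0$ such that, at every pole $w_*$ of every solution,

$$G(Y(z(w)))=\frac1{(w-w_*)^2}+\frac{c_*}{w-w_*}+O(1),\qquad |c_*|\le\frac{c_0}{|w_*|}.$$

The same holds for $Z_j(e^{-w})$, with $c_*=0$.

Let $\Xi_j$ be the set of poles of $Y\circ Z_j$; it may be empty. Define convergent series $\Lambda$ and $\Phi$ by

$$\Lambda\Big(\ell\int_0^E\Pi\Big)=\frac1{\Pi(E)},\qquad\Lambda(\zeta)=1+\zeta+\sum_{m\ge2}\Lambda_m\zeta^m,\qquad\Phi(\zeta)=\sum_{m\ge2}\frac{\Lambda_m}{m-1}\zeta^m.\tag{2.2}$$

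The substitution

$$z=s_j-w^{-1}DX_0(s_j)^{-1}\partial_\varepsilon X(0,s_j)+Ue_j+Vf_j\tag{2.3}$$

turns (1.5) into $\dot U=-U+\cdots$, $\dot V=V+\cdots$, where the omitted terms have order at least two in $(1/w,U,V)$. Let $-\gamma_j$ be the coefficient of $U/w$ in the first equation.

**Proposition 2.1.** *For small $r$ and large $R_0$, put $S=\{|w|>R_0,\ |\arg w-\frac\pi2|<\frac{3\pi}4\}$ and $\mathbb D=\{|u|,|v|<3r\}$. There are holomorphic maps $\Psi_j:S\times\mathbb D\to\mathcal M$, periodic in $j$ and injective in $(u,v)$, with the following properties.*

*(i) The substitution $z=\Psi_j(w,u,v)$ transforms (1.5) into*

$$\dot u=-\Big(\Lambda(\ell uv)+\frac{\gamma_j}w\Big)u,\qquad\dot v=\Big(\Lambda(\ell uv)+\frac{\gamma_j-1}w\Big)v,\tag{2.4}$$

*whose solutions are*

$$u=a\,w^{-\gamma_j-\nu}e^{-w+w\Phi(\nu/w)},\qquad v=b\,w^{\gamma_j-1+\nu}e^{w-w\Phi(\nu/w)},\qquad\nu=\ell ab.\tag{2.5}$$

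*(ii) $\Psi_j$ has a uniform asymptotic expansion in powers of $1/w$ with holomorphic coefficients. Its limit $\Psi_j^\infty$ satisfies $\Psi_j^\infty(u,0)=Z_j(u)$ and $\Psi_{j+1}^\infty(0,v)=Z_j(\kappa/v)$.*

*(iii) The solutions tending to $s_0$ on a ray with $0\le\arg w<\pi/2$ are*

$$z(w)=\Psi_0(w,a_0w^{-\gamma_0}e^{-w},0),\qquad a_0\in\mathbb C.\tag{2.6}$$

*The only solution tending to $s_0$ uniformly in $0\le\arg w\le\pi$ is $z^+=\Psi_0(w,0,0)$. On the above rays, $z-z^+=a_0w^{-\gamma_0}e^{-w}(e_0+o(1))$.*

The solutions (2.6) are the tronquée solutions, and $z^+$ is the tritronquée solution. We say that a solution has *$j$-parameters $(a,b)$* at a point if near that point it equals $\Psi_j(w,u,v)$, with $(u,v)\in\mathbb D$ given by (2.5).

We fix $r$ so small that $|\Lambda(\zeta)-1|<1/20$ for $|\zeta|\le9|\ell|r^2$ and

$$T:=\ln(|\kappa|/r^2)\ge1,\qquad4r<|\xi|<\frac{|\kappa|}{4r}\quad\text{for all }\xi\in\textstyle\bigcup_j\Xi_j.\tag{2.7}$$

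### 2.2 Connection formula and arrays of poles

**Theorem 2.2 (connection formula).** *There are $R,\rho>0$ with the following property. Suppose that a solution has $j$-parameters $(a,b)$ at a point $w_0$ where*

$$\operatorname{Im}w_0>\max(R,|\operatorname{Re}w_0|),\qquad|u(w_0)|=r,\qquad|\nu|<\rho|w_0|.\tag{2.8}$$

*Then at $w_0-T$ it has $(j+1)$-parameters $(a',b')$, with $|u'|<r$ and $|v'|<2r$ there, and*

$$\nu'=\nu+1+\gamma_j-\gamma_{j+1},\qquad a'=\frac{\nu'}{\ell\kappa}\,a,\qquad b'=\frac\kappa a.\tag{2.9}$$

For a tronquée solution with $a_0\ne0$, put

$$\nu_k=k+\gamma_0-\gamma_k,\qquad a_k=a_0\,\frac{\nu_1\cdots\nu_k}{(\ell\kappa)^k}.\tag{2.10}$$

Let $K$ be the least $k\ge1$ with $\nu_k=0$, and let $K=\infty$ if there is none.

**Theorem 2.3 (position of all poles near the boundary).** *There are $\epsilon,\theta>0$ and functions $\Theta_{k,\xi}(w,\zeta)$, for $\xi\in\Xi_k$, that depend only on the system. These functions are periodic in $k$, are holomorphic for large $\operatorname{Im}w$ and small $\zeta$, and have uniform expansions*

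$$\Theta_{k,\xi}(w,\zeta)\sim\sum_{m\ge0}\Theta^{(m)}_{k,\xi}(\zeta)\,w^{-m},\qquad\Theta^{(0)}_{k,\xi}(0)=0.\tag{2.11}$$

*For every tronquée solution with $a_0\ne0$ there are $n_0,R_1$ such that the following hold.*

*(i) Let $n\ge n_0$, $0\le k\le\epsilon n$, $k<K$ and $\xi\in\Xi_k$. The equation*

$$w+(\gamma_0+k)\ln w-w\Phi\Big(\frac{\nu_k}w\Big)+\Theta_{k,\xi}\Big(w,\frac{\nu_k}w\Big)=2n\pi i+\ln\frac{a_k}\xi\tag{2.12}$$

*has exactly one root $w_{n,k,\xi}$ in $|w-2n\pi i|<n$. These roots are pairwise distinct poles of the solution.*

*(ii) Every pole with $|w|>R_1$ and $0\le\arg w\le\pi/2+\theta$ is one of these roots. If $K<\infty$, this is true for $0\le\arg w\le\pi$, and $z(w)\to s_K$ on each ray with $\pi/2<\arg w\le\pi$.*

*(iii) Uniformly in $k\le\epsilon n$, replacing $\Theta_{k,\xi}$ by the first $N$ terms of (2.11) moves the root by $O(n^{-N})$, and omitting it moves the root by $O((k+1)/n)$. Moreover, (1.4) holds with $\gamma=\gamma_0$ and $B_k=a_k/\xi$.*

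**Corollary 2.4.** *Suppose $K=\infty$ and that the mean $\bar m$ of $|\Xi_k|$ over a period is positive. Let $N(\varrho,\vartheta)$ count the poles with $R_1<|w|\le\varrho$ and $0\le\arg w\le\pi/2+\vartheta$. The upper and lower limits of $N(\varrho,\vartheta)/\varrho^2$ as $\varrho\to\infty$ are both*

$$\frac{\bar m\,\vartheta}{4\pi\ln(1/\vartheta)}\,(1+o(1)),\qquad\vartheta\to0^+.$$

**Note 2.5.**

(i) By complex conjugation, the same results hold near $\arg w=-\pi/2$. One replaces $2n\pi i$ by $-2n\pi i$ and measures $a_0$ from the tritronquée solution of the lower half plane. For $z^+$ itself, this value of $a_0$ is a Stokes constant.

(ii) The angle $\theta$ is not explicit, and we do not describe the whole pole sector. The function $\Phi$ is explicit through (2.2), but we give no closed form for the coefficients in (2.11).

## 3 Normalizations and poles of tronquée solutions of $\mathrm P_{\rm III}$ and $\mathrm P_{\rm IV}$

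In each case $y^+$ is the solution corresponding to $z^+$. The constant $C$ is defined by the behaviour of $y-y^+$ for $0<\arg w<\pi/2$, and is the constant $C_+$ of [14]. We assume $C\neq0$.

We say that the poles of $y$ are *given by $\gamma$ and $B_k$* if Theorem 2.3 holds with $\gamma_0=\gamma$ and $a_k/\xi=B_k$. Each nonzero $B_k$ listed then gives one array (1.4), and there are no other large poles in $0\le\arg w\le\pi/2+\theta$. We write $(a)_m=a(a+1)\cdots(a+m-1)$.

### 3.1 Tronquée solutions of $\mathrm P_{\rm III}^{(i)}$

Let $A^4=1$, $w=2Ax$ and $y=Ae^\phi$. Equation (1.1) becomes

$$\ddot\phi+\frac{\dot\phi}w=\frac12\sinh2\phi+\frac{\alpha e^\phi+A^2\beta e^{-\phi}}{2w}.\tag{3.1}$$

**Theorem 3.1.** *Let $\gamma=\frac12+\frac14(\alpha-A^2\beta)$, $y\sim A$ and $y-y^+\sim Cw^{-\gamma}e^{-w}$. The poles of $y$ are given by $\gamma$ and*

$$B_k=\frac{C}{2^{k+1}A}\,\lfloor k/2\rfloor!\;(\gamma)_{\lceil k/2\rceil}.$$

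*Here $\nu_{2m}=2m$, $\nu_{2m+1}=2(m+\gamma)$ and $\Pi(E)={}_2F_1(\frac12,\frac12;1;-4E)$. The number of arrays is finite if and only if $\gamma=-N$ for an integer $N\ge0$, and it is then $2N+1$.*

### 3.2 Tronquée solutions of $\mathrm P_{\rm III}^{(ii)}$

Let $A^3=1$, $c^2=27A/4$, $w=cx^{2/3}$ and $y=Ax^{1/3}e^\phi$. Equation (1.2) becomes

$$\ddot\phi+\frac{\dot\phi}w=\frac{e^\phi-e^{-2\phi}}3+\frac{9\beta}{4Ac}\,\frac{e^{-\phi}}w.\tag{3.2}$$

**Theorem 3.2.** *Let $y\sim Ax^{1/3}$ and $y-y^+\sim Cx^{1/3}w^{-1/2}e^{-w}$. The poles of $y$ are given by*

$$\gamma=\frac12,\qquad B_k=\frac{C\,k!}{6A\cdot12^k}.$$

*Here $\nu_k=k$, and $\Pi$ is given by (4.7). There are infinitely many arrays.*

### 3.3 Tronquée solutions of $\mathrm P_{\rm IV}$

Choose $A$ with $A^2=-\beta/2$, and put

$$\alpha_0=-A,\qquad\alpha_1=\tfrac12(1+A-\alpha),\qquad\alpha_2=\tfrac12(1+A+\alpha).$$

Define new variables by

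$$x^2=cw,\qquad q_0=-\frac y{2x},\qquad q_1-q_2=\frac{y'-2A}{2xy},\qquad q_0+q_1+q_2=1.\tag{3.3}$$

Equation (1.3) becomes the standard symmetric form of $\mathrm P_{\rm IV}$, rescaled:

$$\dot q_m=c\,q_m(q_{m+1}-q_{m-1})+\frac{\alpha_m-q_m}{2w},\qquad m\in\mathbb Z/3\mathbb Z.\tag{3.4}$$

We number the cases as in [14]. In all three, $C$ is defined by $y-y^+\sim Cxw^{-\gamma}e^{-w}$, and $\Pi(E)={}_2F_1(\frac13,\frac23;1;27E)$.

#### 3.3.1 Case 1

**Theorem 3.3.** *Let $c=\sqrt3\,i$ and $y\sim-2x/3$. Then $\nu_k=k$, and for each $k\ge0$ there are two arrays. The poles are given by*

$$\gamma=\frac12,\qquad B_k^\pm=\frac{C\,k!}{(-1\pm\sqrt3\,i)(-6)^k}.$$

#### 3.3.2 Case 2

**Theorem 3.4.** *Let $c=1$, $y\sim-2x$ and $\mu_\pm=\frac12(1+\alpha\pm A)$. The poles are given by $\gamma=\alpha+\frac12$ and*

$$B_{3m}=C\big(-\tfrac12\big)^{3m+1}m!\,(\mu_+)_m(\mu_-)_m,\qquad B_{3m+2}=C\big(-\tfrac12\big)^{3m+3}m!\,(\mu_+)_{m+1}(\mu_-)_{m+1}.$$

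*There is no array with $k\equiv1\pmod3$. Here $(\nu_{3m},\nu_{3m+1},\nu_{3m+2})=3(m,\,m+\mu_+,\,m+\mu_-)$. The number of arrays is finite if and only if $\mu_+$ or $\mu_-$ is a nonpositive integer.*

#### 3.3.3 Case 3

This is the family left open in [14]. We also allow $A=0$, in which case the condition $y\sim A/x$ is replaced by $q\to(0,0,1)$.

**Theorem 3.5.** *Let $c=1$ and $y\sim A/x$. The poles are given by $\gamma=1+\frac12(3A-\alpha)$ and*

$$B_{3m}=\frac C2\big(-\tfrac12\big)^{3m}m!\,(\alpha_1)_m(1+A)_m,\qquad B_{3m+1}=\frac C2\big(-\tfrac12\big)^{3m+1}m!\,(\alpha_1)_{m+1}(1+A)_m.$$

*There is no array with $k\equiv2\pmod3$. Here $(\nu_{3m},\nu_{3m+1},\nu_{3m+2})=3(m,\,m+\alpha_1,\,m+1+A)$. The number of arrays is finite if and only if $\alpha_1$ or $1+A$ is a nonpositive integer. The first array always exists, and lies at*

$$x_n^2=2n\pi i-\Big(1+\frac{3A-\alpha}2\Big)\ln(2n\pi i)+\ln\frac C2+O\Big(\frac{\ln n}n\Big).$$

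**Note 3.6.** The remaining sectors of [14] reduce to these by symmetry. For (1.1), $y(-x)$ solves the equation with parameters $(-\alpha,-\beta)$. For (1.2), either sign of $c$ and any branch of $x^{1/3}$ may be used. For (1.3), $-iy(ix)$ solves the equation with parameters $(-\alpha,\beta)$. With Note 2.5(i), this also covers both boundaries of each tritronquée solution, whenever the corresponding Stokes constant is nonzero.

## 4 Proofs and further results

### 4.1 Proof of Proposition 2.1

Make the substitution (2.3) and put $\varepsilon=1/w$, so that $\varepsilon^2\partial_\varepsilon=-\partial_w$. By the divergence condition in (1.5), Theorem A.1 applies. Let $\Psi_j$ be the inverse of its sectorial normalizing map, composed with (2.3). After shrinking the domain, the inverse function theorem gives injectivity and the uniform expansion.

The quadratic term $\varepsilon U\partial_U$ is resonant, so its coefficient is unchanged by a map tangent to the identity. The constant in Theorem A.1 is therefore $\gamma_j$.

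In the coordinates $(U,V)$, the map $\Psi_j^\infty$ has Jacobian one. Hence $H\circ\Psi_j^\infty=\int_0^J\lambda$, where $J=uv$. The period on this level curve is $2\pi i/\lambda(J)$, so $\Pi(E)=1/\lambda(J)=dJ/dE$. Thus $\lambda(J)=\Lambda(\ell J)$, which gives (2.4). By (2.4), $\nu=\ell wuv$ is constant, and one integration gives (2.5).

Both $\Psi_j^\infty(\xi,0)$ and $Z_j(\xi)$ are power series solutions of $-\xi Z'=X_0(Z)$ beginning with $s_j+\xi e_j$. They coincide because $DX_0(s_j)+m$ is invertible for $m\ge2$. The other identity in (ii) follows in the same way.

For large $w$, the set $\Psi_0(w,\mathbb D)$ contains a fixed neighbourhood of $s_0$. A solution tending to $s_0$ on a ray therefore has constant $0$-parameters far out on that ray. If $0\le\arg w<\pi/2$, boundedness of $v$ forces $b=0$. If the convergence is uniform in $0\le\arg w\le\pi$, boundedness of $u$ also forces $a=0$. The remaining assertions follow from (ii). $\square$

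### 4.2 Proof of Theorem 2.2

Take $2\rho\le9|\ell|r^2$ and $R$ large. For $|w|>R$ and $|\nu/w|<2\rho$, the functions (2.5) satisfy

$$|\dot u+u|\le|u|/10,\qquad|\dot v-v|\le|v|/10.\tag{4.1}$$

Thus, as $w$ moves horizontally to the left, $|u|$ increases and $|v|$ decreases, strictly unless the function vanishes.

Let $\Xi_j^*\supset\Xi_j$ be the finite set of $\xi\ne0$ with $Z_j(\xi)\notin\mathcal M$. By Proposition 2.1(ii), its points satisfy $|\xi|\ge3r$.

**Lemma 4.1.** *Fix $L,d>0$. Suppose $z(w)=\Psi_j(w,u,v)$, where $|u|=r$ and $|v|+|w|^{-1}$ is small enough. Then*

$$z(w+t)=Z_j(ue^{-t})+O(|v|+|w|^{-1}),$$

*uniformly for $|t|\le L$ at distance at least $d$ from $\{t:ue^{-t}\in\Xi_j^*\}$.*

*Proof.* As a function of $t$, the solution satisfies $dz/dt=X(\varepsilon/(1+\varepsilon t),z)$ with $\varepsilon=1/w$. Its initial value is $Z_j(u)+O(|v|+|\varepsilon|)$.

For an admissible pair $(u,t)$, join $0$ to $t$ by a path on which the limiting solution stays in $\mathcal M$. Holomorphic dependence on $\varepsilon$ and on the initial value gives the estimate for the continuation along this path, and for all nearby pairs. By (H1), this continuation is $z(w+t)$. The admissible pairs form a compact set, so the estimate is uniform. $\square$

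Now assume (2.8), and define a curve by

$$\frac{dw}{d\sigma}=\frac{i}{\Lambda(\nu/w)+\gamma_j/w},\qquad w(0)=w_0,\qquad\sigma\ge0.$$

Its direction is within $\pi/8$ of the vertical. It therefore stays in $\operatorname{Im}w>\max(R,|\operatorname{Re}w|)$, and $|w|$ increases to infinity along it. On the curve $d\ln u/d\sigma=-i$, so $|u|=r$, while $|v|=|\nu|/(|\ell|r|w|)$ decreases to zero. Hence the solution has $j$-parameters $(a,b)$ on the entire curve.

Apply Lemma 4.1 at each point of the curve, with $t=-T$. We have $Z_j(ue^T)=\Psi_{j+1}^\infty(0,\kappa e^{-T}/u)$ and $|\kappa e^{-T}/u|=r$. For small $\rho$ and large $R$, it follows that $z(w-T)=\Psi_{j+1}(w-T,u',v')$, where

$$(u',v')=\big(0,\ \kappa e^{-T}/u(w)\big)+O(|v(w)|+|w|^{-1}).\tag{4.2}$$

This gives the bounds on $u'$ and $v'$. It also shows that the solution has $(j+1)$-parameters at every point of the translated curve. Parameters are locally constant, so one pair $(a',b')$ serves on the whole translated curve.

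Let $\sigma\to\infty$. The numbers $\nu,\nu'$ are fixed and $\Phi(\zeta)=O(\zeta^2)$. Thus (2.5) and (4.2) give

$$\kappa+o(1)=e^Tu(w)\,v'(w-T)=ab'\,w^{\,\nu'-\nu-1-\gamma_j+\gamma_{j+1}}(1+o(1)).$$

If $w^\delta$ has a finite nonzero limit along a continuous curve tending to infinity, then $\delta\ln w$ converges, so $\delta=0$. The exponent above therefore vanishes, and $ab'=\kappa$. Finally, $a'=\nu'/(\ell b')$. $\square$

### 4.3 Proof of Theorem 2.3

We first find the poles crossed in one step.

**Lemma 4.2.** *After decreasing $\rho$ and increasing $R$, there are functions $\Theta_{j,\xi}$, holomorphic for $\operatorname{Im}w>R$, $|\zeta|<2\rho$ and satisfying (2.11) and $|\Theta_{j,\xi}|<1/5$, with the following property. Under the assumptions of Theorem 2.2, a point $w\in[w_0-T,w_0]$ is a pole if and only if*

$$u(w)=\xi\exp\Theta_{j,\xi}(w,\nu/w)\quad\text{for some }\xi\in\Xi_j.\tag{4.3}$$

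*Here $u$ is the explicit function (2.5). The value $\xi$ is unique.*

*Proof.* Fix $0<d<1/10$ such that distinct points of $\{t:e^t\in\Xi_j^*\}$ are at least $10d$ apart. Write $G(w)$ for $G(Y(z(w)))$, and put $\delta=\rho+1/R$. For bounded $t$, (2.4) gives $u(w_0+t)=u(w_0)e^{-t}(1+O(\delta))$.

*Counting the poles.* By Lemma 4.1, every pole $w_0+t$ with $|t|\le T+1$ lies in a disc $|t-t_0|<d$, where $u(w_0)e^{-t_0}=\xi\in\Xi_j^*$. If this disc contains $N$ poles, (H3) gives

$$\frac1{2\pi i}\oint_{|t-t_0|=d}(t-t_0)\,G(w_0+t)\,dt=N\,(1+O(1/R)).$$

By Lemma 4.1, the integral is within $O(\delta)$ of the corresponding integral for $Z_j$. The latter is $1$ if $\xi\in\Xi_j$ and $0$ otherwise. For small $\delta$, it follows that $N=1$ or $N=0$, respectively.

A pole $w\in[w_0-T,w_0]$ therefore satisfies $|\tau|<2d$, where $\tau=\ln(u(w)/\xi)$, for a unique $\xi\in\Xi_j$. Conversely, suppose that a point $w$ of the segment satisfies this inequality. Then the disc of radius $5d$ about $w$ contains exactly one pole $w+t_1$, and

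$$\mathcal I:=\frac1{4\pi i}\oint_{|t|=5d}t^2\,G(w+t)\,dt=t_1\big(1+\tfrac12c_*t_1\big).$$

Thus $w$ is a pole if and only if $\mathcal I=0$.

*Solving $\mathcal I=0$.* Put $\zeta=\nu/w$ and $T_\xi=\ln(|\xi|/r)$. By (2.4), the value of $(u,v)$ at $w+T_\xi$ is a holomorphic function of $(1/w,\tau,\zeta)$. It equals $(\xi e^{\tau-T_\xi},0)$ when $1/w=\zeta=0$. In particular $r/2<|u(w+T_\xi)|<2r$. By (4.1), the representation $z=\Psi_j(\cdot,u,v)$ persists from $w_0$ to $w+T_\xi$.

Starting from $t=T_\xi$, integrate (1.5) along a fixed path to the circle $|t|=5d$ and then around it. Choose the path at distance more than $2d$ from $\{t:\xi e^{-t}\in\Xi_j^*\}$. This expresses $\mathcal I$ as a holomorphic function of $1/w$ and $z(w+T_\xi)$.

Consequently $\mathcal I=\mathcal I(w,\tau,\zeta)$ is a function independent of the solution, holomorphic for $\operatorname{Im}w>R$, $|\tau|\le2d$, $|\zeta|<2\rho$. By Proposition 2.1(ii), it has a uniform expansion in $1/w$. The limiting solution $Z_j(\xi e^{\tau-t})$ has its pole at $t=\tau$, so

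$$\mathcal I=\tau+O(|\zeta|+|w|^{-1}).$$

By Rouché's theorem, $\mathcal I$ has exactly one zero in $|\tau|<2d$, namely

$$\Theta_{j,\xi}(w,\zeta)=\frac1{2\pi i}\oint_{|\tau|=2d}\tau\,\frac{\partial_\tau\mathcal I}{\mathcal I}\,d\tau.$$

This formula gives holomorphy and (2.11). $\square$

We now prove the theorem.

*Step 1: a uniform estimate.* For $k<K$, let $u_k$ be the function in (2.5) with $j=k$, $a=a_k$, $\nu=\nu_k$. Since $\gamma_k+\nu_k=\gamma_0+k$, we have $u_k=e^{-w+g_k(w)}$, where

$$g_k(w)=\ln a_k-(\gamma_0+k)\ln w+w\Phi(\nu_k/w).$$

For $1\le j<K$, the numbers $\nu_j=j+O(1)$ are nonzero, so $\ln|\nu_j|=\ln j+O(1)$. By Stirling's formula, for $\operatorname{Im}w>0$ and small $k/|w|$,

$$g_k(w)=-k\ln\frac{|w|}{k+1}+O(k+\ln|w|).\tag{4.4}$$

The implied constant is independent of $a_0$ once $\ln|w|\ge|\ln a_0|$. We can therefore fix $\epsilon\in(0,1)$, independent of $a_0$, such that for large $|w|$ and $k\le\epsilon|w|$,

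$$|g_k(w)|\le|w|/20,\qquad|\nu_k|<\rho|w|.\tag{4.5}$$

*Step 2: the poles on a horizontal line.* Let $\eta$ be large and $\Gamma_\eta=\{\operatorname{Im}w=\eta,\ |\operatorname{Re}w|\le\eta\}$. Let $k\le\epsilon\eta$ and $k<K$. By (4.1) and (4.5), exactly one point $p_k\in\Gamma_\eta$ satisfies $|u_k(p_k)|=r$, and $|\operatorname{Re}p_k|<\eta/2$. Also $\operatorname{Re}p_0=O(\ln\eta)$.

By (2.6), the solution has $0$-parameters $(a_0,0)$ at $p_0$ and on the half line to its right. Suppose that it has $(k-1)$-parameters at $p_{k-1}$, with $a=a_{k-1}$ and $\nu=\nu_{k-1}$. By Theorem 2.2, it has $k$-parameters $(a_k,\kappa/a_{k-1})$ at $p_{k-1}-T$, with $|u_k|<r$ and $|v|<2r$ there. By (4.1), $p_k$ lies strictly to the left of $p_{k-1}-T$, and $(u_k,v)$ stays in $\mathbb D$ between these two points. The parameters therefore persist up to $p_k$, and no pole occurs on the way.

By induction, the segments $[p_k-T,p_k]$ are disjoint and the gaps between them contain no poles. By Lemma 4.2, the poles in the $k$-th segment are the solutions there of (4.3) with $u=u_k$.

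Moreover, every solution of that equation on $\Gamma_\eta$ lies in the $k$-th segment. Indeed, $|u_k|$ is monotone, equals $r$ at $p_k$, and exceeds $|\kappa|/(2r)$ at $p_k-T$. By (2.7), $2r<|\xi e^{\Theta}|<|\kappa|/(2r)$.

*Step 3: proof of (i).* Equation (4.3) with $u=u_k$ holds exactly when (2.12) holds for some integer $n$. Write (2.12) as $w-2n\pi i=g(w)$, where $g=g_k+O(1)$. For large $n$ and $k\le\epsilon n$, (4.5) gives $|g|\le2n/5$ on $|w-2n\pi i|\le n$. Rouché's theorem gives exactly one root in this disc.

The root lies on a segment $\Gamma_\eta$ with $\eta>5n$, so it is a pole by Step 2. The pole determines $k$ by Step 2, then $\xi$ by Lemma 4.2, and then $n$ by (2.12). Hence the roots are distinct.

*Step 4: proof of (ii).* By (2.6), there are no large poles with $0\le\arg w\le\pi/4$. Suppose $K=\infty$ and take $\tan\theta=\epsilon/20$. Since $T\ge1$,

$$\operatorname{Re}p_k\le-k+O(\ln\eta).\tag{4.6}$$

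A large pole with $\pi/4\le\arg w\le\pi/2+\theta$ and $\operatorname{Im}w=\eta$ therefore lies in a segment with $k\le\epsilon\eta/10$. It solves (2.12) for some $n$, and (4.5) gives $|w-2n\pi i|\le|w|/20+O(1)$. It follows that $|w|<7n$, $|w-2n\pi i|<n$ and $k\le\epsilon n$. So the pole is one of the roots in (i).

Suppose $K<\infty$. Theorem 2.2, applied at $p_{K-1}$, gives the $K$-parameters $(0,\kappa/a_{K-1})$. Since $|v|$ decreases to the left,

$$z=\Psi_K\big(w,\ 0,\ \kappa a_{K-1}^{-1}w^{\gamma_K-1}e^w\big)$$

on the rest of the line. By analytic continuation, this also holds for all large $w$ with $3\pi/4\le\arg w\le\pi$. Hence all large poles with $0\le\arg w\le\pi$ lie in segments with $k<K$, and the preceding argument applies to them. The displayed formula also gives the limit $s_K$.

*Step 5: proof of (iii).* The root of (2.12), and the root of each modified equation, lie in $|w-2n\pi i|\le2n/5$. Cauchy's estimate gives $|g'|\le2/3$ there. Changing $g$ by at most $\delta$ therefore moves the root by at most $3\delta$. The first two assertions now follow from (2.11).

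By (4.4), $w-2n\pi i=O((k+1)\ln n)$, so $\ln w=\ln(2n\pi i)+O((k+1)\ln n/n)$. Also $w\Phi(\nu_k/w)=O(k^2/n)$ and $\Theta_{k,\xi}=O((k+1)/n)$. Substitution in (2.12) gives (1.4). $\square$

### 4.4 Proof of Corollary 2.4

Put $\chi=k/(2n\pi)$ and $\chi_*=\vartheta/\ln(1/\vartheta)$. By (4.4),

$$\frac{w_{n,k,\xi}}{2n\pi}=i-\chi\ln\frac1\chi+O\Big(\chi+\frac{\ln n}n\Big).$$

By (4.6), the poles being counted have $\chi=O(\vartheta)$ for large $n$. Fix $\delta>0$, take $\vartheta$ small, and then take $n$ large. The condition $\arg w\le\pi/2+\vartheta$ holds for $\chi\le(1-\delta)\chi_*$ and fails for $\chi\ge(1+\delta)\chi_*$. When it holds, $|w|/(2n\pi)$ is within $\delta$ of $1$. For large $\varrho$, the count is therefore

$$(1+O(\delta))\sum_{n\le\varrho/2\pi}2n\pi\,\bar m\chi_*=(1+O(\delta))\,\frac{\bar m\chi_*\varrho^2}{4\pi}.\qquad\square$$

### 4.5 Proof of the results in Section 3

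Equations (3.1) and (3.2) have the form (1.5) with $z=(\phi,\dot\phi)$, and so does (3.4) with $z=(q_0,q_1)$. In each case the poles of $Y$ are those of $y$. Assumption (H1) is the Painlevé property [7]; a solution of (3.4) with $q_0\equiv0$ satisfies a Riccati equation and is also meromorphic.

The tronquée solutions of [14] have differentiable asymptotic expansions, so they tend to the points $s_0$ given below. It remains to check (H2) and (H3) and to evaluate (2.10).

#### 4.5.1 Equations (3.1) and (3.2)

Both have the form $\ddot\phi+\dot\phi/w=W'(\phi)+F(\phi)/w$. At a point $\phi_j$ where $W=W'=0$ and $W''=1$, take $s_j=(\phi_j,0)$, $e_j=(1,-1)$ and $f_j=(1,1)$. Then $H=(2W-p^2)/4$, and (2.3) and (2.1) give

$$\gamma_j=\tfrac12\big(1+F'-W'''F\big)(\phi_j),$$

$$\Pi(E)=\frac1{2\pi i}\oint\frac{d\phi}{\sqrt{2W-4E}}=\sum_{m\ge0}\binom{2m}mE^m\operatorname*{Res}_{\phi=\phi_j}(2W)^{-m-1/2}.$$

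At a pole of $Y=e^\phi$ of order $m$, the left side of the equation is

$$\frac m{(w-w_*)^2}-\frac m{w_*(w-w_*)}+O(1).$$

For (3.1) this forces $m=1$ and $Y\sim\pm2/(w-w_*)$, so (H3) holds with $G=Y^2/4$ and $c_*=-(1\pm\alpha)/w_*$. For (3.2) it forces $m=2$, so (H3) holds with $G=Y/6$ and $c_*=-1/w_*$. The same computation without the $1/w$ terms applies to $Z_j$.

For (3.1), $2W=\sinh^2\phi$ and $\phi_j=j\pi i$. The separatrices are

$$e^\phi=(-1)^j\,\frac{2+\xi}{2-\xi}.$$

Hence $\kappa=4$, $\Xi_j=\{2\}$ and $\gamma_j=\frac12+\frac{(-1)^j}4(\alpha-A^2\beta)$. The substitution $h=\sinh\phi$ shows that the residue in $\Pi$ is $\binom{2m}m(-\frac14)^m$. This gives the stated $\Pi$ and $\ell=1$. Since $a_0=C/A$, Theorem 3.1 follows.

For (3.2), put $h=e^\phi-1$. Then $2W=h^2(1+2h/3)/(1+h)^2$ and $\phi_j=0$. The separatrix is $h=36\xi/(6-\xi)^2$, so $\kappa=36$ and $\Xi_j=\{6\}$. Since $F'=-F$ and $W'''(0)=-1$, we get $\gamma_j=1/2$. Writing $[h^{2m}]$ for the coefficient of $h^{2m}$,

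$$\Pi(E)=\sum_{m\ge0}\binom{2m}mE^m\,[h^{2m}]\,\frac{(1+h)^{2m}}{(1+2h/3)^{m+1/2}}=1-\frac E3+\frac{E^2}{36}+\cdots.\tag{4.7}$$

Thus $\ell\kappa=12$. Since $a_0=C/A$, Theorem 3.2 follows.

#### 4.5.2 System (3.4)

At a pole, a solution of (1.3) satisfies $y+x=\pm(x-x_*)^{-1}+O(x-x_*)$. Hence

$$G:=c^2\big(q_0-\tfrac12\big)^2=(y+x)^2\Big(\frac{dx}{dw}\Big)^2=\frac1{(w-w_*)^2}-\frac1{2w_*(w-w_*)}+O(1).$$

The separatrices below satisfy $c(q_0-\frac12)=\pm(w-w_*)^{-1}+O(w-w_*)$ at their poles. This proves (H3).

In affine coordinates, the Hamiltonian of $X_0$ is a multiple of $q_0q_1q_2$ plus a constant. We compute (2.1) by integrating over a small torus $|U|=|V|$:

$$\Pi(E)=\frac1{(2\pi i)^2}\oint\!\!\oint\frac{dU\,dV}{H-E}=\sum_{m\ge0}E^m\,[U^mV^m]\Big(\frac H{UV}\Big)^{-m-1}.$$

For both $H=UV+U^3+V^3$ and $H=UV(1-U-V)$, the coefficient is $(3m)!/m!^3$. This gives the stated $\Pi$ and $\ell=-6$.

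*Case 1.* Let $\omega=e^{2\pi i/3}$ and $s_j=(\frac13,\frac13,\frac13)$. Use the coordinates $q_m=\frac13-\omega^mU-\omega^{-m}V$. Then $H=\frac1{27}-q_0q_1q_2=UV+U^3+V^3$. Since $H_{UV}$ is constant, $\gamma_j=1/2$. The separatrix is

$$q_m=\frac{(1-\omega^m\xi)^3}{3(1-\xi^3)}.$$

Thus $\kappa=1$ and $\Xi_j=\{\omega,\omega^{-1}\}$. Since $a_0=C/2$, Theorem 3.3 follows.

*Cases 2 and 3.* Let $P_m$ be the point where $q_m=1$ and the other two coordinates vanish. At $P_m$ use $U=q_{m+1}$ and $V=q_{m-1}$. Then $H=UV(1-U-V)$ and

$$\dot U=-U(1-U-2V)+\frac{\alpha_{m+1}-U}{2w}.$$

The shift in (2.3) is $(\alpha_{m+1},-\alpha_{m-1})/(2w)$. The exponent $\gamma_j$ at $P_m$ is therefore $\frac12-\alpha_{m+1}+\alpha_{m-1}$. The separatrix from $P_m$ to $P_{m+1}$ is

$$q_{m-1}=0,\qquad q_m=\frac1{1+\xi},\qquad q_{m+1}=\frac\xi{1+\xi}.$$

Thus $\kappa=1$. The set of poles of $q_0$ on it is empty for $m\equiv1\pmod3$, and is $\{-1\}$ otherwise.

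In Case 2, $s_j=P_j$ and $a_0=C/2$, and (2.10) gives $\nu_1=3\alpha_2$, $\nu_2=3(1-\alpha_1)$. In Case 3, (3.3) gives $q\to P_2$, so $s_j=P_{j+2}$ and $a_0=-C/2$, and (2.10) gives $\nu_1=3\alpha_1$, $\nu_2=3(1-\alpha_0)$. In both cases $\nu_{k+3}=\nu_k+3$. Theorems 3.4 and 3.5 follow. $\square$

### 4.6 The first Painlevé equation

The normalized form of $\mathrm P_{\rm I}$ in [5] is

$$\ddot h+\frac{\dot h}w=h+\frac{h^2}2+\frac{392}{625w^4}.$$

It satisfies (H1)–(H3) with $z=(h,\dot h)$, the separatrix $h=144\xi/(\xi-12)^2$, and $G=h/12$, $c_*=-1/(5w_*)$. The formulas of Section 4.5.1 give $\gamma_j=1/2$ and $\ell=-5/12$, while $\kappa=144$. Theorem 2.3 therefore holds for $\mathrm P_{\rm I}$ as well, with

$$\gamma=\frac12,\qquad B_k=\frac{C_+\,k!}{12\,(-60)^k}.$$

For $k=0$ this agrees with the first array found in [4, 5].

## A Appendix

We use the following theorem of Bittmann [1]. It combines his sectorial normalization and summability theorems in the case he calls transversally Hamiltonian.

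**Theorem A.1.** *Let $F_1,F_2$ be holomorphic near $0\in\mathbb C^3$ and vanish there to order at least two, with $\partial_UF_1+\partial_VF_2=\varepsilon$. There are a constant $\gamma$, a convergent series $\lambda$ with $\lambda(0)=1$, and a formal change of variables $(\varepsilon,U,V)\mapsto(\varepsilon,u,v)$, tangent to the identity and of Jacobian one, that takes*

$$\varepsilon^2\partial_\varepsilon+(U+F_1)\partial_U+(-V+F_2)\partial_V$$

*to*

$$\varepsilon^2\partial_\varepsilon+\big(\lambda(uv)+\gamma\varepsilon\big)u\,\partial_u+\big(-\lambda(uv)+(1-\gamma)\varepsilon\big)v\,\partial_v.$$

*The change of variables is $1$-summable in $\varepsilon$ in every nonreal direction. For each small $\delta>0$, its two sums are holomorphic on the product of a sector $\{0<|\varepsilon|<\varepsilon_0,\ |\arg\varepsilon\pm\pi/2|<\pi-\delta\}$ and a fixed neighbourhood of $U=V=0$. There they conjugate the two fields, have Jacobian one, and admit the formal change of variables as their Gevrey-$1$ asymptotic expansion, uniformly in $(U,V)$.*

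## References

[1] Bittmann A., Doubly-resonant saddle-nodes in $(\mathbb C^3,0)$ and the fixed singularity at infinity in Painlevé equations: analytic classification, *Ann. Inst. Fourier* **68** (2018), 1715–1830, arXiv:1709.10333. The statements used here are also collected in arXiv:1605.09683, Sections 1.2–1.4.

[2] Bonelli G., Lisovyy O., Maruyoshi K., Sciarappa A., Tanzini A., On Painlevé/gauge theory correspondence, *Lett. Math. Phys.* **107** (2017), 2359–2413.

[3] Boutroux P., Recherches sur les transcendantes de M. Painlevé et l'étude asymptotique des équations différentielles du second ordre, *Ann. Sci. École Norm. Sup.* **30** (1913), 255–375.

[4] Costin O., Costin R.D., On the formation of singularities of solutions of nonlinear differential systems in antistokes directions, *Invent. Math.* **145** (2001), 425–485.

[5] Costin O., Costin R.D., Huang M., Tronquée solutions of the Painlevé equation $\mathrm P_{\rm I}$, *Constr. Approx.* **41** (2015), 467–494.

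[6] Costin O., Costin R.D., Huang M., A direct method to find Stokes multipliers in closed form for $\mathrm P_1$ and more general integrable systems, *Trans. Amer. Math. Soc.* **368** (2016), 7579–7621.

[7] Gromak V.I., Laine I., Shimomura S., *Painlevé Differential Equations in the Complex Plane*, de Gruyter, Berlin, 2002.

[8] Kager J., Rodrigues J., Schiappa R., Schwick M., Tamarin N., Exact solutions to matrix models and string theories: the local construction, arXiv:2602.15101.

[9] Kitaev A.V., Vartanian A., Connection formulae for asymptotics of solutions of the degenerate third Painlevé equation: II, *Inverse Problems* **26** (2010), 105010.

[10] Lin Y., Dai D., Tibboel P., Existence and uniqueness of tronquée solutions of the third and fourth Painlevé equations, *Nonlinearity* **27** (2014), 171–186.

[11] Shimomura S., Boutroux ansatz for the degenerate third Painlevé transcendents, arXiv:2207.11495; Elliptic asymptotics for the complete third Painlevé transcendents, arXiv:2211.00886; Kapaev's global asymptotics of the fourth Painlevé transcendents. Elliptic asymptotics, arXiv:2410.20347.

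[12] van Spaendonck A., Vonk M., Painlevé I and exact WKB: Stokes phenomenon for two-parameter transseries, arXiv:2204.09062.

[13] Steinmetz N., A unified approach to the Painlevé transcendents, arXiv:1601.04031.

[14] Xia X., Tronquée solutions of the third and fourth Painlevé equations, *SIGMA* **14** (2018), 095, arXiv:1803.11230.

[15] Yoshida S., 2-parameter family of solutions for Painlevé equations (I)–(V) at an irregular singular point, *Funkcial. Ekvac.* **28** (1985), 233–248.

[16] Zaslavsky G.M., Filonenko N.N., Stochastic instability of trapped particles and conditions of applicability of the quasi-linear approximation, *Soviet Phys. JETP* **27** (1968), 851–857.
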